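\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ra}{\rightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
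\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Spectrum of linear systems of arrangements]{Hodge spectrum of linear systems of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two results on the Hodge spectrum. The first is a valuative
criterion for arbitrary ideals: a linear relation among the spectra
of their general elements holds as soon as it holds on every curve.
The second follows from the first. It is a combinatorial formula for
the spectrum of a general linear combination of products of linear
forms. The formula extends to every polynomial which is
non-degenerate with respect to a subspace arrangement. It generalizes
both the theorem of Budur and Saito on hyperplane arrangements and
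the Newton polyhedron formula of Steenbrink and Saito.
\end{abstract}

\maketitle

\section{Introduction}

This article has two main results. The first, Theorem
\ref{criterion}, concerns arbitrary singularities. For an ideal $\fa$
of functions vanishing at a point $0$ of a complex variety $X$, let
$\Sp(\fa)$ be the Hodge spectrum at $0$ of a general element of
$\fa$. Let $\fa_1,\ldots,\fa_r$ be such ideals and let
$c_1,\ldots,c_r$ be integers. We show that
$$
\sum_j c_j\,[\ord_\gamma\fa_j]=0\ \text{ for every arc $\gamma$ through $0$}
\quad\Longrightarrow\quad \sum_j c_j\Sp(\fa_j)=0 .
$$
The sum on the left is a formal one, in the free abelian group on
$\bN\cup\{\infty\}$. Nothing is assumed about the ideals or about the
singularities of $X$. The closest earlier results known to us are the
additivity of the spectrum of plane curves under splicing
(\cite{SSS}), and the inclusion-exclusion in the Newton polyhedron
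which can be read off from lattice point formulas (\cite{St},
\cite{Sa88}, \cite{DK}). The proof starts from the formula of Denef
and Loeser, which was used in \cite{Bu03} for the part of the spectrum
in $(0,1]$.

\medskip

The second result applies this criterion to arrangements. M. Saito
proved that the spectrum of a product of linear forms depends only on
combinatorics. Budur \cite{Bu08} gave a formula for it, as an
intersection number in the cohomology ring of the wonderful model.
Both proofs appear in \cite{BS}, with explicit formulas for reduced
arrangements in three variables. Yoon \cite{Yo} completed the reduced
case of four variables. A combinatorial formula is also known for a
general linear combination of monomials: see \cite{St}, \cite{Da},
\cite{Sa88} for isolated singularities, and \cite{Sa20}, \cite{JKSY}
for non-isolated ones. Both classes are special cases of
$$
f=c_1g_1+\ldots+c_lg_l,\qquad g_j\ \text{a product of linear forms},
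\quad c_j\in\bC\ \text{general}.
$$
Here the $g_j$ can have any degrees and any multiplicities. In Theorem
\ref{sums} we prove that for every such $f$
\begin{equation}\label{introformula}
\Sp(f)=\sum_C\kappa(C)\sum_u(-t)^{z(u)}(1-t)^{n-z(u)}\,t^{\nu_C(u)} .
\end{equation}
In this formula $n$ is the number of variables, $C$ runs over the
flags in the intersection lattice of all the linear factors, and
$\kappa(C)$ is, up to sign, a product of values of the M\"obius
function. The multiplicities of the $g_j$ along the members of $C$
define a Newton polyhedron in $\bR^n$, with Newton function $\nu_C$.
The inner sum is over the lattice points $u$ in the cone over its
compact faces, and $z(u)$ is the number of zero coordinates of $u$. In
particular, $\Sp(f)$ is a combinatorial invariant. The case $l=1$ is
the one treated in \cite{Bu08}.

The theorem is proved for all sums of products of ideals of linear
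subspaces of any codimension, and more generally of smooth
subvarieties with smooth intersections. In the linear case we deduce
that the jumping numbers of these ideals are combinatorial (Corollary
\ref{jumping}). This was conjectured in \cite{Mu} and proved in
\cite{BS} for hyperplane arrangements, and it follows from \cite{Ho}
for monomial ideals.

In Theorem \ref{nondegthm} we replace generality by an explicit
condition on initial forms, modeled on that of Kouchnirenko \cite{Ko}.
Formula (\ref{introformula}) holds for every polynomial which is
non-degenerate with respect to some subspace arrangement. The
polyhedron attached to $C$ is then the Newton polyhedron of $f$ in
general coordinates adapted to $C$. The idea of combining Newton
polyhedra from several coordinate systems appears in Kerner
\cite{Ke}-\S 5, where it gives the Milnor number of certain isolated
singularities whose projectivized tangent cone has isolated
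singularities.

Three natural strengthenings are false. The criterion fails for
spectral pairs. Sums of products cannot be replaced by intersections
of ideals of subspaces. Non-degeneracy cannot be dropped.

\medskip

Section 2 fixes notation and recalls the results we use. The valuative
criterion is proved in section 3. Section 4 computes the spectrum of a
general element of a monomial ideal. In section 5 we decompose an
arrangement into flags and prove the combinatorial formulas. Section 6
contains examples, including the three counterexamples.

\section{Notation and background}

\noindent{\bf Notation.} Varieties are complex, reduced and
irreducible. Throughout, $X$ is a variety of dimension $n$ with a
closed point $0$, and $\fm$ is the maximal ideal of $0$. We shrink $X$
around $0$ when convenient. The functions and ideals whose spectra we
consider lie in $\fm$. An {\it arc} is a morphism $\gamma$ from a
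smooth pointed curve, and its {\it center} is the image of the marked
point. Arcs in $X$ are centered at $0$. We write
$\ord_\gamma\in\bN\cup\{\infty\}$ for the order at the marked point of
the pull-back of an ideal or of an effective divisor. For an element
$a$ of a set, $[a]$ is the corresponding generator of the free abelian
group on that set. Divisors are rounded coefficient by coefficient.

\medskip
\noindent{\bf Hodge spectrum.} Let $f\in\fm$, and let $j:U\ra X$ be
the inclusion of a locally closed subvariety of dimension $e$. Denote
by $H^k(f,U)$ the cohomology of the stalk at $0$ of the nearby cycles
$\psi_fj_!\bC_U$. It carries a mixed Hodge structure, preserved by the
semisimple part of the monodromy (\cite{Sa90}). Eigenspaces are
indicated by subscripts, with the convention of \cite{BS}-1.6. Set
$$
\Sp(f,U):=\sum_{\alpha\in\bQ}\sum_k(-1)^{k-e+1}
\dim\Gr_F^{\rd{e-\alpha}}H^k(f,U)_{\exp(-2\pi i\alpha)}\cdot t^\alpha .
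$$
This is zero if $f|_U=0$ or if $0\notin\overline U$. The {\it Hodge
spectrum} $\Sp(f)$ is defined in the same way from the reduced
cohomology of the Milnor fiber, that is, $\Sp(f)=(-t)^n+\Sp(f,X)$.
This is the normalization of \cite{Bu08} and \cite{BS}. We use the
same equality as the definition when $f=0$. Nearby cycles are
additive, so for every finite partition of $X$ into locally closed
subvarieties $U$,
\begin{equation}\label{partition}
\Sp(f)=(-t)^n+\sum_U(-t)^{n-\dim U}\Sp(f,U).
\end{equation}

\medskip
\noindent{\bf Nearby cycles on a log resolution.} Let $U$ be smooth,
with $0\in\overline U-U$. A {\it model} of $U$ is a smooth variety $Y$
containing $U$ as an open subset, with a projective morphism
$\mu:Y\ra X$ extending $j$, such that $D=Y-U$ is a simple normal
crossings divisor and $\mu^{-1}(0)$ is a union of components of $D$.
Let $D_i$, $i\in S$, be the components. For $I\subset S$ put
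$D_I=\cap_{i\in I}D_i$ and $D_I^\circ=D_I-\cup_{i\notin I}D_i$. We
call $I$ {\it admissible} if $D_I\ne\emptyset$ and
$\mu(D_i)=\{0\}$ for some $i\in I$. Then $D_I$ is smooth and
projective, possibly disconnected.

Suppose that $f|_U\ne0$ and that $E=D\cup\{f\circ\mu=0\}$ has simple
normal crossings. We use the same notation for $E$ as for $D$, and
write $\dv(f\circ\mu)=M=\sum M_iE_i$. Let $\beta\in(0,1]$ be rational.
If $\beta M_i\in\bZ$ for all $i\in I$, the rank one unitary local
system spanned by the branches of $f^\beta$ extends across
$E_I^\circ$. Let $\cV_\beta$ be its restriction to $E_I^\circ$.

\begin{thm}\label{DLformula}(\cite{DL}-Theorem 4.2.1,
\cite{GLM}-Propositions 3.8, 3.17.) In the Grothendieck group of
complex mixed Hodge structures, the class
$\sum_k(-1)^k[H^k(f,U)_{\exp(-2\pi i\beta)}]$ equals
$$
\sum_I\big(1-[\bC(-1)]\big)^{|I|-1}\sum_k(-1)^k[H^k_c(E_I^\circ,\cV_\beta)],
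$$
where $I$ runs over the admissible sets of components of $E$ such that
$\beta M_i\in\bZ_{>0}$ for all $i\in I$.
\end{thm}

Let $\partial_I=E_I-E_I^\circ$. The Deligne extension of
$\cV_\beta^\vee$ with residues in $[0,1)$ is
$\cO_Y(\rd{\beta M})|_{E_I}$. Its logarithmic de Rham complex computes
the Hodge filtration (\cite{Ti}; see also \cite{Bu08}-\S 3). Hence, by
Poincar\'e and Serre duality,
\begin{equation}\label{hodgenumbers}
\dim\Gr_F^pH_c^{p+q}(E_I^\circ,\cV_\beta)=
h^q\big(E_I,\Omega^p_{E_I}(\log\partial_I)(-\partial_I-\rd{\beta M})\big).
\end{equation}

\medskip
\noindent{\bf Multiplier ideals.} Let $X$ be smooth, and let
$\mu:Y\ra X$ be a log resolution of nonzero ideals $\fa$ and $\fb$,
with $\fa\cO_Y=\cO_Y(-N)$ and $\fb\cO_Y=\cO_Y(-N')$. For rational
$\alpha,\delta\ge0$,
$$
\cJ(\fa^\alpha\fb^\delta):=\mu_*\cO_Y(K_{Y/X}-\rd{\alpha N+\delta N'}),
$$
and the higher direct images of this line bundle vanish
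(\cite{La}-9.4). A {\it jumping number} of $\fa$ is a number
$\alpha>0$ with $\cJ(\fa^{\alpha-\epsilon})\ne\cJ(\fa^\alpha)$ for all
small $\epsilon>0$. Following \cite{Bu03}, the {\it inner jumping
multiplicity} at $0$ is
$$
\iota_\alpha(\fa):=\dim\cJ(\fa^{\alpha-\epsilon})/\cJ(\fa^{\alpha-\epsilon}\fm^\delta),
\qquad0<\epsilon\ll\delta\ll1 .
$$

\section{A valuative criterion for the spectrum}

Fix a model $Y$ of $U$, and let $\cT=T_Y(-\log D)$. For an effective
divisor $N=\sum_{i\in S}N_iD_i$, a vector bundle $\cE$ on $Y$, and a
rational number $\alpha>0$, define
$$
\chi_\alpha(N,\cE):=\sum_I\chi\big(D_I,\cE\otimes\omega_{D_I}(-\rd{\alpha N})\big),
$$
where $I$ runs over the admissible sets with $\alpha N_i\in\bZ_{>0}$
for all $i\in I$.

We say that $f\in\fm$ is {\it transversal on $Y$, with boundary part
$N$}, if $f|_U\ne0$ and $\dv(f\circ\mu)=N+Z$, where, near
$\mu^{-1}(0)$, the divisor $Z$ is smooth and $D+Z$ is reduced with
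simple normal crossings. We allow $Z=0$. The point of the next formula
is that $Z$ does not appear in it.

\begin{prop}\label{resolutionformula}
If $f$ is transversal on $Y$ with boundary part $N$, then, as
fractional power series in $t$,
$$
\Sp(f,U)=\sum_{\alpha>0}\sum_{q\ge0}(-1)^q\,
\chi_\alpha(N,\textstyle\bigwedge^q\cT)\;t^{\alpha+q}.
$$
\end{prop}

\begin{proof}
After shrinking $X$, Theorem \ref{DLformula} applies with $E=D+Z$ and
$M=N+Z$. The components of $Z$ are disjoint, so we can treat $Z$ as a
single component. For a vector bundle $\cE$ put
$\lambda(\cE)=\sum_q(-t)^q[\bigwedge^q\cE]$. This is multiplicative in
exact sequences.

Let $e=\dim U$ and $\beta\in(0,1]$. A class of degree $k$, Hodge level
$p$ and eigenvalue $\exp(-2\pi i\beta)$ contributes
$(-1)^{k-e+1}t^{\beta+e-1-p}$ to $\Sp(f,U)$. By (\ref{hodgenumbers}),
the term of $(\beta,I)$ in Theorem \ref{DLformula} contributes
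$$
t^\beta(-t)^{e-1}(1-t^{-1})^{|I|-1}\sum_p(-t)^{-p}
\chi\big(\Omega^p_{E_I}(\log\partial_I)(-\partial_I-\rd{\beta M})\big).
$$
We have $\Omega^p_{E_I}(\log\partial_I)(-\partial_I)\cong
\bigwedge^{e-|I|-p}T_{E_I}(-\log\partial_I)\otimes\omega_{E_I}$. So
the contribution is
$$
t^\beta(1-t)^{|I|-1}\chi\big(\lambda(T_{E_I}(-\log\partial_I))\cdot
\omega_{E_I}(-\rd{\beta M})\big).
$$
There are exact sequences
\begin{gather*}
0\ra\cO_{E_I}^{\oplus|I|}\ra T_Y(-\log E)|_{E_I}\ra T_{E_I}(-\log\partial_I)\ra0,\\
0\ra T_Y(-\log E)\ra\cT\ra\cO_Z(Z)\ra0 .
\end{gather*}
Since $N+Z$ is principal, $[\cO_Z(Z)]=[\cO_Y(-N)]-1$. Hence, on $E_I$,
$$
(1-t)^{|I|-1}\lambda(T_{E_I}(-\log\partial_I))=\frac{\lambda(\cT)}{1-t\,[\cO_Y(-N)]},
$$
and the contribution of $(\beta,I)$ becomes
\begin{equation}\label{contribution}
\sum_{k\ge0}t^{\beta+k}\chi\big(\lambda(\cT)\cdot\omega_{E_I}(-\rd{\beta M}-kN)\big).
\end{equation}

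If $\beta<1$, then $I$ does not contain $Z$, and
$\rd{\beta M}+kN=\rd{(\beta+k)N}$. This gives the terms of the
statement with $\alpha\notin\bZ$. If $\beta=1$, then $\rd{\beta M}$ is
principal. For $I\subset S$ we add the contributions
(\ref{contribution}) of $I$ and of $I\cup\{Z\}$, using
$$
0\ra\omega_{D_I}\ra\omega_{D_I}(Z)\ra\omega_{D_I\cap Z}\ra0 .
$$
The sum is
$\sum_{k\ge0}t^{k+1}\chi(\lambda(\cT)\cdot\omega_{D_I}(-(k+1)N))$.
This gives the terms with $\alpha\in\bZ$.
\end{proof}

Given finitely many ideals contained in $\fm$, we can partition $X$
into $\{0\}$ and smooth locally closed subvarieties $U$ on which each
ideal restricts to zero or to the unit ideal. By Hironaka, every
$U\ne\{0\}$ with $0\in\overline U$ has a model on which the nonzero
restrictions become invertible. Let $\fa$ be one of the ideals, and
let $f$ be a general $\bC$-linear combination of a finite set of
generators of $\fa$. If $\fa\cO_Y=\cO_Y(-N)$, then $f$ is transversal
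with boundary part $N$, by Bertini's theorem. By (\ref{partition}) and
Proposition \ref{resolutionformula},
$$\Sp(\fa):=\Sp(f)$$
depends only on $\fa$. For a principal ideal it is the spectrum of a
generator. In general it differs from the spectrum of a subscheme
defined in \cite{DMS}.

The terms with $q=0$ have the following meaning, as in \cite{Bu03}.

\begin{lem}\label{inner}
Let $X$ be smooth, let $Y$ be a model of an open subset of $X$, and
let $\fa\cO_Y=\cO_Y(-N)$ with $N$ supported on $D$. Then
$\iota_\alpha(\fa)=\chi_\alpha(N,\cO_Y)$.
\end{lem}

\begin{proof}
Let $D_1,\ldots,D_b$ be the components with $\alpha N_i\in\bZ_{>0}$,
numbered so that those over $0$ are $D_1,\ldots,D_a$. Let $B$ be the
sum of all of them and $B_0$ the sum of the first $a$. The two
round-downs which define $\iota_\alpha(\fa)$ are $\rd{\alpha N}-B$ and
$\rd{\alpha N}-B+B_0$. By the vanishing of the higher direct images,
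$$\iota_\alpha(\fa)=\chi\big(\omega_Y(B-\rd{\alpha N})|_{B_0}\big).$$
The sheaf $\omega_Y(B)|_{B_0}$ has a filtration with quotients
$\omega_{D_i}(D_{i+1}+\ldots+D_b)$, $1\le i\le a$. By the residue
sequences, the class of the $i$-th quotient is $\sum[\omega_{D_I}]$,
over the subsets $I\subset\{1,\ldots,b\}$ with least element $i$.
\end{proof}

\begin{lem}\label{locality}
Let $N^1,\ldots,N^r$ be effective divisors supported on $D$, and let
$c_j\in\bZ$. Suppose that $\sum_jc_j[\ord_\gamma N^j]=0$ for every arc
$\gamma$ in $Y$ which is centered over $0$ and not contained in $D$.
Then $\sum_jc_j\chi_\alpha(N^j,\cE)=0$ for all $\alpha$ and $\cE$.
\end{lem}

\begin{proof}
For $K\subset S$ write $N_K=(N_i)_{i\in K}\in\bZ^K$. Let $K$ be
admissible. For every $w\in\bZ_{>0}^K$ there is an arc centered on
$D_K^\circ$ with order $w_i$ along $D_i$ for $i\in K$. Its order along
$N^j$ is $w\cdot N^j_K$. Choose $w$ so that distinct vectors $N^j_K$
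give distinct orders. The hypothesis then says that
\begin{equation}\label{facerelation}
\sum_jc_j[N^j_K]=0 .
\end{equation}
So it is enough to write $\chi_\alpha(N,\cE)$ as a sum of functions of
$N$, each of which depends only on $N_K$ for one admissible $K$.

Let $I$ be admissible, and let $x_i$ be the class of $\cO_Y(-D_i)$ in
the Grothendieck ring of $D_I$. Then
$$
[\cO_Y(-\rd{\alpha N})]=\sum_{J\subset S}\ \prod_{i\in J}\big(x_i^{\rd{\alpha N_i}}-1\big).
$$
The term of $J$ is divisible by $\prod_{i\in J}(1-x_i)$. This product
is the class of the Koszul complex on $D_I$ of the equations of the
$D_i$, $i\in J$. Hence it is zero if $D_{I\cup J}=\emptyset$. Thus
$\chi_\alpha(N,\cE)$ is a sum over the pairs $(I,J)$ with $I$ and
$I\cup J$ admissible. The term of $(I,J)$, together with the condition
that $\alpha N_i\in\bZ_{>0}$ for $i\in I$, depends only on
$N_{I\cup J}$.
\end{proof}

We can now prove the first main result.

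\begin{thm}\label{criterion}
Let $X$ be any variety, let $\fa_1,\ldots,\fa_r\subset\fm$ be ideals,
and let $c_1,\ldots,c_r\in\bZ$. The following are equivalent:

(a) $\sum_jc_j[\ord_\gamma\fa_j]=0$ for every arc $\gamma$ in $X$;

(b) $\sum_jc_j\Sp(\fa_j\cO_{X'})=0$ for every morphism
$(X',0)\ra(X,0)$ from a smooth curve;

(c) $\sum_jc_j\Sp(\fa_j\cO_{X'})=0$ for every morphism of pointed
varieties $(X',0)\ra(X,0)$.

\noindent In particular, (a) implies $\sum_jc_j\Sp(\fa_j)=0$. If $X$
is smooth and the $\fa_j$ are nonzero, (a) also implies
$\sum_jc_j\iota_\alpha(\fa_j)=0$ for all $\alpha>0$.
\end{thm}

\begin{proof}
Assume (a). It is preserved by pull-back, so it is enough to prove (c)
for $X'=X$. Choose a partition and models as above, for all the
$\fa_j$ at once, and general elements $f_j\in\fa_j$. Let $Y$ be the
model of a stratum $U$. If $\fa_j|_U=0$, then $\Sp(f_j,U)=0$ and
$\fa_j$ has infinite order on all arcs in $Y$. Otherwise
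$\fa_j\cO_Y=\cO_Y(-N^j)$, and the order is finite on the arcs not
contained in $D$. Removing the terms $[\infty]$ from (a) therefore
gives the hypothesis of Lemma \ref{locality} for these $N^j$. By
Proposition \ref{resolutionformula}, $\sum_jc_j\Sp(f_j,U)=0$. Also,
(a) implies $\sum_jc_j=0$. Now (c) follows from (\ref{partition}).
The assertion on $\iota_\alpha$ follows from Lemmas \ref{inner} and
\ref{locality} applied to the open stratum.

Clearly (c) implies (b). Assume (b). On a smooth curve, an ideal of
finite order $m$ has spectrum $\sum_{k=1}^{m-1}t^{k/m}$, and the zero
ideal has spectrum $-t$. For $m=2,3,\ldots,\infty$ these are linearly
independent. So the sum in (a) is a multiple of $[1]$. The constant
morphism gives $\sum_jc_j=0$, so this multiple is zero.
\end{proof}

\begin{cor}\label{fourterm}
Suppose that $\fa\fb$ and $\fc\fd$ have the same integral closure, and
that so do $\fa+\fb$ and $\fc+\fd$. Then
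$$\Sp(\fa)+\Sp(\fb)=\Sp(\fc)+\Sp(\fd).$$
\end{cor}

\begin{proof}
An unordered pair in $\bN\cup\{\infty\}$ is determined by its sum and
its minimum.
\end{proof}

\section{Monomial ideals and lattice points}

In this section $X=\bC^n$, and $\fa\subset\fm$ is a nonzero monomial
ideal with Newton polyhedron $\Gamma\subset\bR_{\ge0}^n$. Let
$\Lambda(\Gamma)$ be the set of $u\in\bN^n$ which lie in $\alpha\tau$
for some compact face $\tau$ of $\Gamma$ and some $\alpha\ge0$. A
compact face has a strictly positive normal vector, so $\alpha$ is
determined by $u$. We denote it by $\nu(u)$. Let $z(u)$ be the number
of zero coordinates of $u$. Define
\begin{align*}
\Sp(\Gamma)&:=\sum_{u\in\Lambda(\Gamma)}(-t)^{z(u)}(1-t)^{n-z(u)}\,t^{\nu(u)},\\
\iota_\alpha(\Gamma)&:=\#\{u\in\Lambda(\Gamma)\ |\ z(u)=0,\ \nu(u)=\alpha\}.
\end{align*}
When $\Gamma$ meets all the coordinate axes, the equality
$\Sp(\fa)=\Sp(\Gamma)$ is the formula of \cite{St} and \cite{Sa88}.
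Other formulas, without this assumption, are in \cite{Sa20} and
\cite{JKSY}. We need the present form for all $\Gamma$, so we derive
it from Proposition \ref{resolutionformula}. We write $P^\circ$ for
the relative interior of a convex set $P$. The following lemma is
standard, cf. \cite{CLS}-\S 9.2, \S 9.3.

\begin{lem}\label{toric}
Let $A$ be a nef invariant $\bQ$-divisor with polytope $P\subset\bR^m$
on a smooth complete toric variety $W$ of dimension $m$. Then
$$\chi(W,\omega_W(\lceil A\rceil))=(-1)^{m-\dim P}\,\#(P^\circ\cap\bZ^m).$$
\end{lem}

\begin{proof}
For $u\in\bZ^m$ let $g(w)=u\cdot w-\min_{p\in P}p\cdot w$. This
function is convex, and linear on the cones of the fan. The part of
weight $u$ of the Euler characteristic is $\sum(-1)^{m-\dim\sigma}$,
over the cones $\sigma$ such that $g>0$ on all rays of $\sigma$. This
equals $(-1)^m(1-\chi(\bR^m-K))$, where $K$ is the convex cone
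$\{g\le0\}$. If $u\in P^\circ$, then $K$ is a linear subspace of
codimension $\dim P$, and we get $(-1)^{m-\dim P}$. Otherwise $K$ is
not a linear subspace, its complement is contractible, and we get $0$.
\end{proof}

\begin{prop}\label{monomial}
$\Sp(\fa)=\Sp(\Gamma)$, and $\iota_\alpha(\fa)=\iota_\alpha(\Gamma)$
for all $\alpha>0$.
\end{prop}

\begin{proof}
Let $\Sigma$ be a smooth projective subdivision of $\bR^n_{\ge0}$
refining the normal fans of the Newton polyhedra of $\fa$ and $\fm$.
It defines a model $Y$ of $U=(\bC^*)^n$. If $w_i$ are the primitive
generators of the rays and $h(w)=\min_{u\in\Gamma}u\cdot w$, then
$\fa\cO_Y=\cO_Y(-N)$ with $N_i=h(w_i)$. We claim that
\begin{equation}\label{toricclaim}
\chi_\alpha(N,\cO_Y)=\iota_\alpha(\Gamma).
\end{equation}

The admissible sets $I$ correspond to the cones $\sigma\in\Sigma$
which meet $\bR^n_{>0}$. These are the cones with
$\sigma^\circ\subset(\tau^*)^\circ$ for some compact face $\tau$,
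where $\tau^*$ is the normal cone of $\tau$. Assume that $h>0$ on the
rays of $\sigma$. If $\alpha N_i\in\bZ$ for all $i\in I$, choose
$u_0\in\bZ^n$ with $u_0\cdot w_i=\alpha N_i$ for $i\in I$. Then
$\dv(x^{u_0})-\alpha N$ restricts to a nef $\bQ$-divisor on $D_I$ with
polytope $\alpha\tau-u_0$. By Lemma \ref{toric}, $I$ contributes
$$(-1)^{\dim\tau^*-\dim\sigma}\,\#(\alpha\tau^\circ\cap\bZ^n)$$
to $\chi_\alpha(N,\cO_Y)$. This is also true if some $\alpha N_i$,
$i\in I$, is not an integer, since then $\alpha\tau$ has no lattice
points.

We sum these signs for fixed $\tau$. Let $\phi$ be the face
$\tau^*\cap\{h=0\}$ of $\tau^*$. Only the cones $\sigma$ with no ray
in $\phi$ occur. By inclusion-exclusion, the sum of their signs is
$$
\sum_{\rho\in\Sigma,\ \rho\subset\phi}(-1)^{\dim\rho}
\sum_{\sigma\supset\rho,\ \sigma^\circ\subset(\tau^*)^\circ}(-1)^{\dim\tau^*-\dim\sigma}.
$$
Modulo the span of $\rho$, the sets $\sigma^\circ$ in the inner sum
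partition the relative interior of the image of $\tau^*$. So the inner
sum is $1$, and the total is the Euler characteristic with compact
supports of the pointed cone $\phi$. This is $1$ if $\phi=\{0\}$ and
$0$ otherwise. Finally, $\phi=\{0\}$ exactly when $\tau$ lies in no
coordinate hyperplane. This proves (\ref{toricclaim}), and by Lemma
\ref{inner} the second assertion.

Let $f\in\fa$ be general. The bundle $\cT$ is trivial, so Proposition
\ref{resolutionformula} gives
$\Sp(f,U)=(1-t)^n\sum_\alpha\iota_\alpha(\Gamma)t^\alpha$. The same
holds for the torus of each coordinate subspace $\bC^J\ne0$, with
$|J|$ and $\Gamma\cap\bR^J$ in place of $n$ and $\Gamma$. Now apply
(\ref{partition}). The term $(-t)^n$ corresponds to $u=0$.
\end{proof}

\section{Spectrum of linear systems of arrangements}

By an {\it arrangement} in $X$ we mean a finite set $\cL$ of germs at
$0$ of closed subschemes $V\ne X$ containing $0$, which is closed
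under scheme-theoretic intersection and contains the reduced point
$0$. The ideal of $V$ is denoted $\cI_V$, and its codimension $r(V)$.
We call $\cL$ {\it smooth} if $X$ and all $V\in\cL$ are smooth. We
call it {\it linear} if $X=\bC^n$ and all $V\in\cL$ are linear
subspaces. The main example is the set of proper edges of a central
hyperplane arrangement, together with $0$.

\medskip
\noindent{\bf Flags.} A {\it flag} is a chain $C\subset\cL$ which
contains $0$. For $V\in\cL$, let $V_C$ be the largest member of $C$
contained in $V$. Define
$$
\kappa(C):=\sum_{C'\supset C}(-1)^{|C'|-|C|},
$$
where $C'$ runs over flags. Suppose that
$C=\{0=V_0\subsetneq\ldots\subsetneq V_k\}$, and put $V_{k+1}=X$. By
P. Hall's formula, $\kappa(C)=\prod_{i=0}^k(-\text{M\"ob}(V_i,V_{i+1}))$,
where $\text{M\"ob}$ is the M\"obius function of $\cL\cup\{X\}$.

An arc $\gamma$ in $X$ defines the function $o(V)=\ord_\gamma\cI_V$ on
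$\cL$. Since $\cI_{V\cap W}=\cI_V+\cI_W$, it satisfies
\begin{equation}\label{minrule}
o(V\cap W)=\min\{o(V),o(W)\}.
\end{equation}
For a flag $C$ put $o_C(V)=o(V_C)$.

\begin{lem}\label{flags}
If $o:\cL\ra\bN\cup\{\infty\}$ satisfies (\ref{minrule}), then
$$\sum_C\kappa(C)\,[o_C]=[o]$$
in the free abelian group on the set of functions on $\cL$. In
particular, $\sum_C\kappa(C)=1$.
\end{lem}

\begin{proof}
Let $\Theta$ be the finite set of functions $\theta\le o$ which take
values in $o(\cL)$, satisfy (\ref{minrule}), and have
$\theta(0)=o(0)$. It contains every $o_C$, because
$(V\cap W)_C=V_C\cap W_C$. Fix $\theta\in\Theta$ and let
$B=\{V\ |\ \theta(V)<o(V)\}$. Then $0\notin B$, and $B$ is closed
under intersection. Since $\theta$ is monotone, $o_C\le\theta$ if and
only if $C\cap B=\emptyset$. Hence
$$
\sum_{C:\ o_C\le\theta}\kappa(C)
=\sum_{C'}\ \sum_{0\in C\subset C'-B}(-1)^{|C'|-|C|}
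=\sum_{C':\ C'-B=\{0\}}(-1)^{|C'|-1}.
$$
The last sum is the alternating count of the chains in $B$, including
the empty one. If $\theta=o$, it is $1$. Otherwise $B$ has a least
element, and adding or removing this element shows that the sum is
$0$. So, for every $\theta\in\Theta$, the coefficients of the
functions $\le\theta$ have the same sum on the two sides of the
claimed identity. The identity follows by induction on $\theta$.
\end{proof}

\medskip
\noindent{\bf Sums of products.} Let $m_{j,V}\in\bN$ for $1\le j\le l$
and $V\in\cL$, with $\sum_Vm_{j,V}>0$ for each $j$. Put
\begin{equation}\label{sumofproducts}
\fa=\sum_{j=1}^l\prod_{V\in\cL}\cI_V^{\,m_{j,V}},\qquad
\fa_C=\sum_{j=1}^l\prod_{V\in\cL}\cI_{V_C}^{\,m_{j,V}} .
\end{equation}
Every ideal generated by products of linear forms has this form, for a
linear $\cL$. For smooth $\cL$, $V\in\cL$ and $u\in\bR^n$, set
$$
s_j(V):=\sum_{W\supset V}m_{j,W},\qquad u(V):=u_1+\ldots+u_{r(V)} .
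$$
Thus $s_j(V)$ is the multiplicity of the $j$-th product along $V$. Let
$\Gamma_C$ be the convex hull of the union, over $j$, of the polyhedra
\begin{equation}\label{flagpolyhedron}
\{u\in\bR^n_{\ge0}\ |\ u(V)\ge s_j(V)\text{ for all }V\in C\}.
\end{equation}

\begin{thm}\label{sums}
Let $\fa$ be as in (\ref{sumofproducts}).

(a) For every arrangement $\cL$,
$\ \Sp(\fa)=\sum_C\kappa(C)\Sp(\fa_C)$.

(b) If $\cL$ is smooth, then
$$
\Sp(\fa)=\sum_C\kappa(C)\Sp(\Gamma_C),\qquad
\iota_\alpha(\fa)=\sum_C\kappa(C)\,\iota_\alpha(\Gamma_C).
$$
In particular, these invariants depend only on the ordered set $\cL$,
the codimensions $r(V)$, and the multiplicities $s_j(V)$.
\end{thm}

\begin{proof}
(a) For a function $\theta$ on $\cL$ let
$\Phi(\theta)=\min_j\sum_Vm_{j,V}\theta(V)$, with $0\cdot\infty=0$. If
$o$ is the function defined by an arc $\gamma$, then
$\ord_\gamma\fa=\Phi(o)$ and $\ord_\gamma\fa_C=\Phi(o_C)$. By Lemma
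\ref{flags},
$$[\ord_\gamma\fa]=\sum_C\kappa(C)[\ord_\gamma\fa_C].$$
So Theorem \ref{criterion} applies.

(b) Theorem \ref{criterion} gives the same relation for
$\iota_\alpha$. For each flag $C$ there are \'etale coordinates at $0$
such that $\cI_V=(x_1,\ldots,x_{r(V)})$ for all $V\in C$. In these
coordinates $\fa_C$ is a monomial ideal. For $V\in C$ we have
$W_C\supset V$ if and only if $W\supset V$. So the $j$-th product in
$\fa_C$ has Newton polyhedron (\ref{flagpolyhedron}), and $\fa_C$ has
Newton polyhedron $\Gamma_C$. Both invariants are unchanged by \'etale
pull-back, and we conclude by Proposition \ref{monomial}.
\end{proof}

From now on $\cL$ is linear. For $W\in\cL\cup\{X\}$, let $W^\circ$ be
the complement in $W$ of the members of $\cL$ strictly contained in
$W$. These sets partition $X$. For $W\in\cL$, omitting from
(\ref{sumofproducts}) the factors with $V\not\supset W$ gives an ideal
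$\fa^W$ on $X/W$. If it is the unit ideal, put
$\iota_\alpha(\fa^W)=0$. Otherwise $\iota_\alpha(\fa^W)$ is given by
Theorem \ref{sums}, for the arrangement $\{V/W\ |\ W\subset V\in\cL\}$.
The next reduction follows \cite{BS}-Proposition 1.

\begin{cor}\label{jumping}
A number $\alpha>0$ is a jumping number of $\fa$ if and only if
$\iota_\alpha(\fa^W)>0$ for some $W\in\cL$. In particular, the jumping
numbers of an ideal generated by products of linear forms depend only
on the intersection lattice of the forms and on the exponents.
\end{cor}

\begin{proof}
Near $W^\circ$, the ideal $\fa$ is the pull-back of $\fa^W$, and
multiplier ideals commute with smooth pull-back. Let $\fb=\fa^W$, and
let $\fm$ now be the ideal of the origin of $X/W$. We have
$$
\cJ(\fb^\alpha)\subset\cJ(\fb^{\alpha-\epsilon}\fm^\delta)\subset\cJ(\fb^{\alpha-\epsilon}).
$$
So $\iota_\alpha(\fb)>0$ implies that $\alpha$ is a jumping number of
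$\fa$.

Conversely, the support of
$\cJ(\fa^{\alpha-\epsilon})/\cJ(\fa^\alpha)$ is a union of members of
$\cL$. Let $W$ be a maximal one. Then the outer two ideals above
differ at the origin and nowhere else. The first two are defined by
the same conditions along the divisors over the origin. The conditions
along the other divisors can be checked away from the origin, where
all three ideals agree. So the first two ideals are equal, and
$\iota_\alpha(\fb)>0$.
\end{proof}

\medskip
\noindent{\bf Non-degenerate polynomials.} Let
$C=\{0=V_0\subsetneq\ldots\subsetneq V_k\}$ be a flag, and
$V_{k+1}=X$. Choose complements $B_i$ of $V_i$ in $V_{i+1}$, so that
$X=B_0\oplus\ldots\oplus B_k$. Let $U_i$ be the complement in $B_i$ of
the subspaces $W\in\cL$ with $V_i\subset W\subsetneq V_{i+1}$. Put
$U_C=U_0\times\ldots\times U_k$.

Let $f\ne0$ be a polynomial with $f(0)=0$. Write $f=\sum_df_d$, where
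$d\in\bN^{k+1}$ and $f_d$ is homogeneous of degree $d_i$ on $B_i$. For
integer weights $0<w_0<\ldots<w_k$, let $\ini_wf$ be the sum of the
nonzero $f_d$ with $w\cdot d$ minimal. As a function on
$\bigoplus V_{i+1}/V_i$ it is independent of the complements.

\begin{defn}
The polynomial $f$ is {\it non-degenerate with respect to $\cL$} if,
for all $C$ and $w$, the polynomial $\ini_wf$ and its differential
have no common zero on $U_C$.
\end{defn}

For the arrangement of all coordinate subspaces this is the condition
of \cite{Ko}. A product of linear forms is non-degenerate with respect
to its edges, because its initial forms have no zeros on $U_C$. A
homogeneous polynomial whose projective hypersurface has only ordinary
multiple points, in any position, is non-degenerate with respect to
the arrangement formed by $0$ and the singular lines.

Define
$$\fa_C(f):=\sum_{d:\ f_d\ne0}\ \prod_{i=0}^k\cI_{V_i}^{\,d_i}.$$
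This is the smallest ideal which contains $f$ and is a sum of products
of the $\cI_{V_i}$. So it is independent of the complements. It is
monomial in any coordinates with $\cI_V=(x_1,\ldots,x_{r(V)})$ for
$V\in C$. Let $\Gamma_C(f)$ be its Newton polyhedron. Since $\fa_C(f)$
is generated by the translates of $f$ under the stabilizer of $C$ in
$GL_n(\bC)$, this is also the Newton polyhedron of $f$ in general
coordinates of this kind.

\begin{lem}\label{arcsf}
Let $o$ be the function defined by an arc $\gamma$, and let $K$ be a
flag with $o_K=o$. Then
$\sum_C\kappa(C)[\ord_\gamma\fa_C(f)]=[\ord_\gamma\fa_K(f)]$.
\end{lem}

\begin{proof}
By Lemma \ref{flags}, it is enough to show that
$$\ord_\gamma\fa_C(f)=\min_{f_d\ne0}\ \sum_id_i\,o(V_i)$$
depends on $C$ only through $o_C$. Let $C'\subset C$ consist of $0$
and the $V_i$ with $o(V_i)>o(V_{i-1})$. Passing from $C$ to $C'$
merges summands $B_i$ with equal values $o(V_i)$, so it does not
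change the minimum. The members of $C'$ are the least elements of the
nonempty sets $\{V\in\cL\ |\ o_C(V)\ge a\}$, $a\in\bN\cup\{\infty\}$.
Also $o=o_C$ on $C'$. So $o_C$ determines $C'$ and $o|_{C'}$.
\end{proof}

\medskip
\noindent{\bf The wonderful model.} Let $Y_0$ be the blow-up of $X$
along $\prod_{V\in\cL}\cI_V$. It is the closure of $X^\circ$ in
$X\times\prod_V\bP(X/V)$. By \cite{DP}, $Y_0$ is smooth and the
complement of $X^\circ$ has simple normal crossings. So $Y_0$ is a
model of $X^\circ$. We recall its charts in the form we need. For a
flag $C$ as above, define
$$
\varphi:\bC^{k+1}\times U_C\ra X,\qquad
\varphi(y,b)=\sum_{i=0}^ky_0\cdots y_i\,b_i .
$$

\begin{lem}\label{charts}
Near $\{0\}\times U_C$, the ideal $\cI_V$ pulls back to
$(y_0\cdots y_i)$, where $V_i=V_C$, and $\varphi$ lifts to a smooth
morphism to $Y_0$. As $C$ varies, the images of the sets
$\{0\}\times U_C$ cover the fiber of $Y_0$ over $0$.
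\end{lem}

\begin{proof}
Let $V_C=V_i$. Modulo $V$ we have $\varphi=y_0\cdots y_i\,b_i'$, where
$$b_i'=b_i+y_{i+1}b_{i+1}+y_{i+1}y_{i+2}b_{i+2}+\ldots\ .$$
Since $V\cap V_{i+1}\in\cL$, we have $b_i\notin V$. This proves the
first assertion.

Let $Y_C$ be the closure of $X^\circ$ in
$X\times\prod_{i}\bP(X/V_i)$. The map
$(\varphi,[b_0'],\ldots,[b_k'])$ identifies an open subset of $Y_C$
with the quotient of $\bC^{k+1}\times U_C$ by the free action of
$(\bC^*)^{k+1}$ which rescales the $b_i$ and preserves $\varphi$. All
the $\cI_V$ are invertible near the image of $\{0\}\times U_C$, so
$Y_0\ra Y_C$ is an isomorphism there. This gives the smooth lift.

Finally, let $(0,(\ell_V)_V)$ be a point of $Y_0$. Put $V_0=0$, and
let $V_{i+1}$ be the smallest member of $\cL\cup\{X\}$ containing the
preimage in $X$ of the line $\ell_{V_i}$. Stop when $X$ is reached.
For this flag, $\ell_{V_i}=[b_i]$ with $b_i\in U_i$.
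\end{proof}

Sums of products of the $\cI_V$ pull back to ideals on $Y_0$ which are
monomial in the boundary. Finitely many such ideals become invertible
after a sequence of blow-ups of intersections of boundary components
(\cite{Go}). We call a model obtained from $Y_0$ by such blow-ups {\it
toroidal}.

\begin{lem}\label{transversal}
Let $f$ be non-degenerate, and let $Y$ be a toroidal model on which
all $\fa_C(f)$ are invertible. Then $f$ is transversal on $Y$. Its
boundary part $N$ satisfies $\cO_Y(-N)=\fa_C(f)\cO_Y$ at the points
which lie over the image of $\{0\}\times U_C$.
\end{lem}

\begin{proof}
We can check this after the smooth base change of Lemma \ref{charts}.
Then $Y$ becomes an open subset of $T\times U_C$, where
$T\ra\bC^{k+1}$ is a smooth toric modification. We have
$$f\circ\varphi=\sum_dy^{(d)}f_d(b),\qquad y^{(d)}:=\prod_i(y_0\cdots y_i)^{d_i},$$
and the pull-back of $\fa_C(f)$ is generated by the $y^{(d)}$ with
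$f_d\ne0$.

Let $O$ be an orbit of $T$ over the origin, with cone $\sigma$. Choose
an integral $v\in\sigma^\circ$. Its coordinates are positive, so the
numbers $w_i=v_0+\ldots+v_i$ satisfy $0<w_0<\ldots<w_k$. Near $O$, one
generator $y^{(d')}$ divides the others. Let
$g=(f\circ\varphi)/y^{(d')}$. Under the smooth surjection
$(\bC^*)^{k+1}\times U_C\ra O\times U_C$, the restriction of $g$ pulls
back to $((\ini_wf)\circ\varphi)/y^{(d')}$. Moreover, $\varphi$ maps
$(\bC^*)^{k+1}\times U_C$ smoothly to $U_C$. By non-degeneracy,
$g|_{O\times U_C}$ and its differential have no common zero. So
$\{g=0\}$ is smooth along the stratum $O\times U_C$ and transversal to
it.
\end{proof}

\begin{thm}\label{nondegthm}
Let $f$ be non-degenerate with respect to a linear arrangement $\cL$.
Then
$$\Sp(f)=\sum_C\kappa(C)\,\Sp(\Gamma_C(f)).$$
\end{thm}

\begin{proof}
Let $f_C$ be a general element of $\fa_C(f)$. By Proposition
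\ref{monomial}, (\ref{partition}), and $\sum_C\kappa(C)=1$, it is
enough to show that
\begin{equation}\label{stratumwise}
\Sp(f,W^\circ)=\sum_C\kappa(C)\Sp(f_C,W^\circ)
\end{equation}
for every $W\ne0$ in $\cL\cup\{X\}$.

Consider the arrangement $\cL'=\{V\in\cL\ |\ V\subsetneq W\}$ in $W$.
For a flag $K'$ of $\cL'$, put $K=K'\cup\{W\}$ if $W\ne X$, and $K=K'$
if $W=X$. If $f|_W=0$, then $\fa_K(f)|_W=0$. If $f|_W\ne0$, then
$\fa_K(f)|_W=\fa_{K'}(f|_W)$, and $f|_W$ is non-degenerate with
respect to $\cL'$. Indeed, for $W\ne X$ the set $U_K$ is the product
of $U_{K'}$ with one more factor, and the initial forms of $f|_W$ are
initial forms of $f$ for $K$, with a very large last weight.

Choose a toroidal model $Y$ of $W^\circ$ on which each nonzero ideal
$\fa_C(f)|_W$ becomes invertible, say equal to $\cO_Y(-N^C)$. Let
$\gamma$ be an arc in $Y$, centered over $0$ and not contained in $D$.
Let $o$ be the function which it defines on $\cL$. The center lies
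over the image of $\{0\}\times U_{K'}$ for some $K'$. If $V\supset W$,
then $o(V)=\infty=o(V_K)$. Otherwise $o(V)=o(V\cap W)=o(V_K)$, by
Lemma \ref{charts}. So $o=o_K$. We apply Lemma \ref{arcsf} and remove
the terms $[\infty]$. By Lemma \ref{transversal} we get
$$
\sum_{C:\ \fa_C(f)|_W\ne0}\kappa(C)[\ord_\gamma N^C]=
\begin{cases}
[\ord_\gamma N]&\text{ if }f|_W\ne0,\\
0&\text{ if }f|_W=0,
\end{cases}
$$
where $N$ is the boundary part of $f$. Now (\ref{stratumwise}) follows
from Lemma \ref{locality} and Proposition \ref{resolutionformula}.
\end{proof}

\section{Examples}

We write $Q_d=\sum_{k=1}^{d-1}t^{k/d}$ and $|u|=u_1+\ldots+u_n$.
Examples (a)--(d) illustrate the formulas. Examples (e)--(g) show
their limits.

\medskip
\noindent(a) Let $\cL$ be linear and $\fa=\prod_V\cI_V^{m_V}$. Let
$s(V)$ be the multiplicity along $V$, and $d=s(0)$. Theorem \ref{sums}
reads
\begin{equation}\label{oneproduct}
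\Sp(\fa)=\sum_C\kappa(C)\sum_u(-t)^{z(u)}(1-t)^{n-z(u)}\,t^{|u|/d},
\end{equation}
where $u\in\bN^n$ satisfies $d\cdot u(V)\ge s(V)|u|$ for all $V\in C$.
When only hyperplanes occur in the product, this is the spectrum
computed in \cite{Bu08}.

Next let $g=\ell_1\cdots\ell_d$ be reduced, with $d\ge2$ and
multiplicities $s(V)$. Let $f=\sum_ic_i\,g/\ell_i$, with general
$c_i$. Every flag of edges lies in one of the hyperplanes. So $\Sp(f)$
is given by (\ref{oneproduct}), with $s(V)-1$ and $d-1$ in place of
$s(V)$ and $d$.

\medskip
\noindent(b) Let $f$ define four general planes in $\bC^3$. It is
non-degenerate with respect to the arrangement formed by $0$ and the
six double lines. The flag $\{0\}$ has $\kappa=-5$ and contributes
$Q_4^3$. Each of the other six flags has $\kappa=1$. For these, the
points with $u_3>u_1+u_2$ are omitted from the sum, which removes
$Q_2^2(Q_4+t)$. By Theorem \ref{nondegthm},
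$$
\Sp(f)=Q_4^3-6t(Q_4+t)=t^{3/4}+3t+t^{6/4}-3t^2+t^{9/4}.
$$
This agrees with \cite{Bu08}-\S 6 (b).

\medskip
\noindent(c) Let $g$ be any product of $d$ linear forms, with
multiplicities $s(V)$ along its edges. Let $h$ be a general form of
degree $e>d$. Then $g+h$ has an isolated singularity with tangent cone
$g$. Theorem \ref{sums} for $(g)+\fm^e$ gives (\ref{introformula}),
with $u$ running over $\bN^n$ and
$$
\nu_C(u)=\frac{|u|}{e}+\Big(1-\frac de\Big)\min_{V\in C}\frac{u(V)}{s(V)} .
$$
For $g=x^2y^2(x+y)^2$ and $e=7$ we get $Q_6^2+3t^{1/2}(Q_7-Q_6)$. The
value at $t=1$ is $28$, the Milnor number of three cusps with distinct
tangents.

If $g_1$ and $g_2$ are products of linear forms of different degrees,
then Theorem \ref{sums} computes $\Sp(g_1+g_2)$ with no generality
assumption. Indeed, for $c_1c_2\ne0$ a homothety takes $c_1g_1+c_2g_2$
to a multiple of $g_1+g_2$.

\medskip
\noindent(d) Let $g,h\in\fm$ be arbitrary, and let $p,p'$ be general
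members of the pencil which they span. Corollary \ref{fourterm}, for
the ideals $(gh)$, $(g,h)^2$, $g\cdot(g,h)$ and $h\cdot(g,h)$, gives
$$\Sp(gh)+\Sp(pp')=\Sp(gp)+\Sp(hp).$$

\medskip
\noindent(e) Theorem \ref{criterion} fails for spectral pairs. Let
\begin{align*}
\fa&=(x^4,x^2y^2,y^5),&\fb&=(x^5,x^2y^2,y^4),\\
\fc&=(x^4,x^2y^2,y^4),&\fd&=(x^5,x^2y^2,y^5).
\end{align*}
If $\ord_\gamma x\le\ord_\gamma y$, then
$\ord_\gamma\fa=\ord_\gamma\fc$ and $\ord_\gamma\fb=\ord_\gamma\fd$.
In the other case $\fa$ and $\fb$ exchange roles. Hence
$\Sp(\fa)+\Sp(\fb)=\Sp(\fc)+\Sp(\fd)$. The general elements of $\fa$,
$\fb$, $\fd$ are the hyperbolic singularities $T_{2,4,5}$,
$T_{2,4,5}$, $T_{2,5,5}$. Each has exactly one Jordan block of size
two. The general element of $\fc$ is homogeneous and has none. So
$\dim\Gr^W_0H^1$ of the Milnor fiber does not satisfy the relation.

\medskip
\noindent(f) Theorem \ref{sums} has no analog for $\cap_V\cI_V$. Take
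six lines through $0$ in $\bC^3$, no three of them coplanar, as in the
study of multiplier ideals in \cite{Te}. If they lie on a quadric
cone, a general element of their ideal has a node, with spectrum
$t^{3/2}$. If they do not, a general element defines the cone over a
smooth cubic, with spectrum $Q_3^3$. The ordered set $\cL$ and the
codimensions are the same in both cases.

\medskip
\noindent(g) Theorem \ref{nondegthm} fails for degenerate polynomials.
Let $f_k=(y-x^2)^2+x^k$, with $k\ge5$. For every flag $C$ of linear
subspaces of $\bC^2$, the polyhedron $\Gamma_C(f_k)$ is independent of
$k$. However, $\Sp(f_k)=t^{1/2}Q_k$.

\end{document}
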